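\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tsup}{\overline{\mathcal{T}}}
\newcommand{\Tinf}{\underline{\mathcal{T}}}

\title{The tail of critical Gaussian multiplicative chaos via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wong's theorem that the mass of a critical Gaussian multiplicative chaos (GMC) has a universal tail of order $1/t$ with an explicit coefficient. The key observation is that, for an exactly scale-invariant field, the mass $U$ of a cube has the property that $t\,\PP(U>t)$ is non-decreasing in $t$. This reduces the problem to the leading order of a truncated mean, which we compute with the reflection principle. The proof uses no renewal theory, Tauberian theorems or fusion estimates. It applies to all bounded Borel densities, and so also removes the assumption of Jordan measurability.
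\end{abstract}

\tableofcontents

\section{Introduction}
Consider a bounded domain $D\subset\RR^d$ and a centred Gaussian field $X$ on $D$ whose covariance is
\begin{equation}\label{eq:cov}
\EE[X(x)X(y)]=-\log|x-y|+f(x,y),\qquad f\in C(\overline D\times\overline D).
\end{equation}
Fix a mollifier $\theta\in C_c^\infty(\RR^d)$ with $\theta\ge0$ and $\int\theta=1$, and let $X_\epsilon$ be the convolution of $X$ with $\epsilon^{-d}\theta(\cdot/\epsilon)$. Throughout the article $\gamma=\sqrt{2d}$. The critical GMC of $X$, in the Seneta--Heyde normalisation, is the locally finite random measure
\begin{equation}\label{eq:def}
\mu_f=\lim_{\epsilon\to0^+}\mu_{f,\epsilon},\qquad
\mu_{f,\epsilon}(dx)=\sqrt{\log(1/\epsilon)}\;e^{\gamma X_\epsilon(x)-d\,\EE[X_\epsilon(x)^2]}\,dx,
\end{equation}
where the limit is in probability, against test functions in $C_c(D)$. Dilating $\theta$ does not change the limit, so we take $\theta$ to be supported in the unit ball.

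The construction of this measure is due to \cite{DRSV14a,DRSV14b,JS17,JSW19}; see \cite{Pow21} for a survey. In particular, the limit exists if
\begin{equation}\label{eq:dec}
f=f_+-f_-,\quad\text{where $f_\pm$ are covariances of continuous Gaussian fields on $\overline D$}
\end{equation}
(see Appendix \ref{app}).

\subsection{Main result: the universal tail}
Write $\mu_f(g)=\int g\,d\mu_f$ and
\[
c_d=\frac1\gamma\sqrt{\frac2\pi}=\frac1{\sqrt{\pi d}}.
\]

\begin{theo}\label{theo:main}
Let $X$ be as in \eqref{eq:cov}, and suppose that the limit \eqref{eq:def} exists, as it does under \eqref{eq:dec}. Then for every bounded Borel function $g\ge0$ on $D$,
\[
\lim_{t\to\infty}t\,\PP\big(\mu_f(g)>t\big)=c_d\int_Dg(x)\,dx.
\]
\end{theo}

The main theorem of Wong \cite{Won19} is the case where \eqref{eq:dec} holds and $g=g_01_A$, with $A\subset D$ open and Jordan measurable and $g_0\ge0$ continuous on $\overline A$. We deduce Theorem \ref{theo:main} from the following statement about a single field.

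\begin{theo}\label{theo:exact}
Let $\mu$ be the critical GMC of the reference field of Section \ref{sec:ref}, for which $f$ is constant, and let $U=\mu([0,1]^d)$. Then $t\mapsto t\,\PP(U>t)$ is non-decreasing on $(0,\infty)$ and tends to $c_d$.
\end{theo}

\paragraph{On the assumptions.}
The case of sets that are not Jordan measurable was left open in \cite[Appendix D]{Won19}. It was also conjectured in that paper that \eqref{eq:dec} is superfluous. Theorem \ref{theo:main} settles the first question, and confirms the conjecture whenever $\mu_f$ exists. We do not study the existence of $\mu_f$ for general continuous $f$.

\subsection{Previous work and our approach}
Barral, Kupiainen, Nikula, Saksman and Webb \cite{BKNSW15} obtained a tail of order $1/t$ for exactly scale-invariant fields in $d\le2$ by implicit renewal theory, with a coefficient that was not explicit. The proof in \cite{Won19} extends their result to all dimensions by means of a mixed moment bound for adjacent cubes. It passes to general fields by a Tauberian theorem and Gaussian interpolation. It then computes the coefficient using a second reference field, fusion estimates and path decompositions of Bessel processes. To our knowledge this is the only proof of the theorem, whose recent applications include \cite{Won26}.

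The leading order of a truncated mean such as $\phi(a)=\EE[U\wedge e^a]$ is much easier to find than the tail, but in general it does not determine the tail. This obstacle is stressed in \cite{Won19}. We remove it by showing that $\phi$ is convex. The proof has three steps.
\begin{itemize}
\item[(i)] For a stationary random measure, the truncated mean of the mass of a cube, divided by the volume, decreases as the cube grows. By scale invariance, this says that $\phi$ increases under the heat flow. Hence $\phi$ is convex, and $\phi'(a)=e^a\PP(U>e^a)$ is monotone.
\item[(ii)] We show that $\phi(a)\sim c_da$. The upper bound is optional stopping applied to the inequality from (i). The lower bound is a first moment estimate under a Brownian barrier.
\item[(iii)] Kahane's inequality transfers the result to small cubes for a general field. An averaging argument shows that densities with small integral have small tails. It is therefore enough to treat step functions on cubes that do not touch.
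\end{itemize}

Several ingredients are borrowed. The monotonicity in (i) is proved in the same way as the monotonicity of the mean entropy of boxes, for which see Kay and Kay \cite{KK01}. For branching random walks, tails have been studied through subharmonic functions of a random walk by Durrett and Liggett \cite{DL83} and by Buraczewski, Iksanov and Mallein \cite{BIM21}. Those works rely on renewal theory, which we avoid because our inequality holds for every scaling ratio. The lower bound in (ii) combines the localisation of \cite{RV19,Won20} with a barrier estimate of the kind used in \cite{AS14,DRSV14b}. In (iii), the plan of comparing with scale-invariant fields on small cubes and adding up the tails comes from \cite{Won19}. So does the product space argument in Lemma \ref{lem:split}, which we give in full.

Apart from textbook facts about Gaussian variables and Brownian motion, we use two external results: Kahane's inequality, and the existence of the limit \eqref{eq:def} for constant $f$.

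\subsection{Outline of the paper}
Section \ref{sec:prelim} recalls the comparison inequality and introduces the reference field. Section \ref{sec:proofs} proves both theorems. Appendix \ref{app} recalls why the reference field exists, and why \eqref{eq:dec} guarantees the existence of $\mu_f$.

\section{Preliminaries}\label{sec:prelim}
We write $I=[0,1]^d$ and $J=[-1,1]^d$. Cubes are closed and parallel to the axes. The process $B$ is a standard Brownian motion independent of all the fields. The constant $C$ may change from line to line. It depends only on $d$ and $\theta$, and from Section \ref{sec:local} onwards also on $D$ and $f$.

\subsection{Gaussian comparison}
\begin{lem}[Kahane's inequality \cite{Kah85}]\label{lem:kahane}
Let $\rho$ be a finite measure on a compact metric space. Let $Z,Z'$ be continuous centred Gaussian fields on this space with $\EE[Z(x)Z(y)]\le\EE[Z'(x)Z'(y)]$ for all $x,y$. If $F:[0,\infty)\to\RR$ is bounded, continuous and concave, then
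\[
\EE\,F\Big(\int e^{\gamma Z-d\,\EE[Z^2]}\,d\rho\Big)\ge\EE\,F\Big(\int e^{\gamma Z'-d\,\EE[Z'^2]}\,d\rho\Big).
\]
\end{lem}

\begin{cor}\label{cor:kahane}
Consider two fields of the form \eqref{eq:cov} on a bounded open set $O$, with $f_1\le f_2$, whose critical GMCs exist. For every bounded Borel $g\ge0$ on $O$ and every $t>0$,
\[
\EE[\mu_{f_1}(g)\wedge t]\ge\EE[\mu_{f_2}(g)\wedge t].
\]
\end{cor}

\begin{proof}
Since $\theta\ge0$, mollification preserves the order of the covariances. For $g\in C_c(O)$ we may therefore apply Lemma \ref{lem:kahane} and let $\epsilon\to0^+$. On a relatively compact open subset of $O$ both measures are finite, so the inequality is preserved under bounded pointwise limits of $g$. It thus holds for all bounded Borel $g\ge0$ vanishing outside such a subset. Monotone convergence gives the general case.
\end{proof}

We also record a change of measure. Let $V\ge0$ be independent of $B$, and let $\psi(a)=\EE[V\wedge e^a]$. Weighting by $e^{\gamma B_s-ds}$ shifts $\gamma B_s$ by $2ds$. Together with the symmetry of $B_s$, this gives
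\begin{equation}\label{eq:tilt}
\EE\big[(e^{\gamma B_s-ds-b}\,V)\wedge e^a\big]=e^{-b}\,\EE\,\psi(a+b-ds+\gamma B_s),\qquad a,b\in\RR,\ s\ge0.
\end{equation}

\subsection{The reference field}\label{sec:ref}
There is a constant $L>0$ for which $L-\log|x-y|$ is non-negative and positive semi-definite on $(-5,5)^d$ (see Appendix \ref{app}). Let $Y$ be the centred Gaussian field with this covariance. The limit \eqref{eq:def} exists whenever $f\in H^s_{\mathrm{loc}}$ for some $s>d$; see \cite[Section 5]{JSW19}, or \cite{Lac24} for another proof. In particular it exists for $Y$, and we call it $\mu$.

For $T\ge0$, let $Y_T$ be the mollification of $Y$ at scale $e^{-T}$, restricted to $[-3,3]^d$, and put
\[
m_T(dx)=e^{\gamma Y_T(x)-d\,\EE[Y_T(x)^2]}\,dx .
\]
Thus $\EE[m_T(I)]=1$ and $\sqrt T\,m_T\to\mu$. The covariance of $Y_T$ is $K_T(x-y)$, where
\[
K_T(z)=L+T+\kappa(e^Tz),\qquad \kappa(w)=-\iint\log|w+u-u'|\,\theta(u)\theta(u')\,du\,du'.
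\]
The function $\kappa$ is continuous, and $\kappa(w)+\log|w|\to0$ as $|w|\to\infty$. Hence, for $z\in[-2,2]^d$ and $s\ge0$,
\begin{equation}\label{eq:K}
0\le K_T(z)\le C-\log(|z|\vee e^{-T}),\qquad K_{T+s}(e^{-s}z)=K_T(z)+s.
\end{equation}
The last identity says that $Y_{T+s}(e^{-s}\cdot)$ has the law of $Y_T+B_s$ on $J$. Consequently
\begin{equation}\label{eq:scale}
m_{T+s}(e^{-s}I)\overset{d}{=}e^{\gamma B_s-2ds}\,m_T(I).
\end{equation}

The measures $m_T$ and $\mu$ are stationary, in the sense that their laws are invariant under translations within the domain. Almost surely, $\mu$ charges at most countably many translates of a given face of $I$ in the normal direction. By Fubini's theorem and stationarity, $\mu(\partial I)=0$ almost surely. It follows that
\begin{equation}\label{eq:conv}
\sqrt T\,m_T(I)\longrightarrow U=\mu(I)\qquad\text{in probability as }T\to\infty.
\end{equation}

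\section{Main proofs}\label{sec:proofs}
Sections \ref{sec:convex} and \ref{sec:const} carry out steps (i) and (ii), and prove Theorem \ref{theo:exact}. They concern the truncated means
\[
\Phi_T(a)=\EE[m_T(I)\wedge e^a],\qquad \phi(a)=\EE[U\wedge e^a].
\]
Section \ref{sec:local} derives two local estimates for a general field. Section \ref{sec:universal} combines them to prove Theorem \ref{theo:main}.

\subsection{Convexity of the truncated mean}\label{sec:convex}
\begin{lem}\label{lem:key}
For all $T,s\ge0$ and $a\in\RR$,
\begin{equation}\label{eq:key}
\Phi_{T+s}(a)\le\EE\,\Phi_T(a+\gamma B_s).
\end{equation}
\end{lem}

\begin{proof}
Let $F(u)=u\wedge e^a$ and $m=m_{T+s}$. Fix a box $R\subset[0,1]^{d-1}$ and set
\[
G(r)=\EE\,F\big(m([0,r]\times R)\big),\qquad 0\le r\le1.
\]
Suppose $0\le h\le r$ and $r+h\le1$. Let $u_1,u_2,u_3$ be the masses of $[0,h]\times R$, $[h,r]\times R$ and $[r,r+h]\times R$. Since $F$ is concave,
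\[
F(u_1+u_2+u_3)+F(u_2)\le F(u_1+u_2)+F(u_2+u_3).
\]
Taking expectations and using stationarity, we get $G(r+h)+G(r-h)\le2G(r)$. As $G$ is continuous, it is concave, and $G(0)=0$ gives $G(r)\ge rG(1)$.

Applying this in each of the $d$ coordinates in turn yields
\[
\EE\,F(m(rI))\ge r^d\,\EE\,F(m(I)).
\]
Take $r=e^{-s}$. By \eqref{eq:scale} and \eqref{eq:tilt} with $b=ds$, the left-hand side equals $e^{-ds}\,\EE\,\Phi_T(a+\gamma B_s)$. The right-hand side is $e^{-ds}\Phi_{T+s}(a)$.
\end{proof}

\begin{cor}\label{cor:convex}
The function $t\mapsto t\,\PP(U>t)$ is non-decreasing, and its limit is $\lim_{a\to\infty}\phi(a)/a$.
\end{cor}

\begin{proof}
Replace $a$ by $a-\frac12\log T$ in \eqref{eq:key} and multiply by $\sqrt T$. This gives
\[
\EE\big[(\sqrt T\,m_{T+s}(I))\wedge e^a\big]\le\EE\big[(\sqrt T\,m_T(I))\wedge e^{a+\gamma B_s}\big].
\]
By \eqref{eq:conv} and dominated convergence, $\phi(a)\le\EE\,\phi(a+\gamma B_s)$ for all $a$ and $s$. By the semigroup property, $\phi_s(a)=\EE\,\phi(a+\gamma B_s)$ is then non-decreasing in $s$. For $s>0$ it is smooth and solves the heat equation, so $d\,\phi_s''=\partial_s\phi_s\ge0$. Letting $s\to0^+$ shows that $\phi$ is convex.

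Finally, $\phi(a)=\int_0^{e^a}\PP(U>t)\,dt$ has right derivative $e^a\PP(U>e^a)$. Both claims follow from convexity.
\end{proof}

\subsection{The constant $c_d$}\label{sec:const}
The constant comes from the reflection principle: for $q>0$,
\begin{equation}\label{eq:refl}
\sqrt T\;\PP\Big(\max_{[0,T]}B<q\Big)\le q\sqrt{2/\pi},\qquad\text{with equality in the limit }T\to\infty.
\end{equation}

\begin{lem}\label{lem:upper}
For all $T>0$ and $t>1$, we have $\EE[(\sqrt T\,m_T(I))\wedge t]\le1+c_d\log t$.
\end{lem}

\begin{proof}
Put $b=-\frac12\log T$ and $a=b+\log t$, so that the quantity to be bounded is $\sqrt T\,\Phi_T(a)$. The map $T\mapsto m_T(I)$ is continuous in $L^1$, so $\Phi$ is jointly continuous. Also $\Phi_u(x)\le1\wedge e^x$ for all $u$ and $x$. By Lemma \ref{lem:key}, the process
\[
\Phi_{T-s}(a+\gamma B_s),\qquad 0\le s\le T,
\]
is therefore a bounded continuous submartingale.

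Let $\tau$ be the first time at which $a+\gamma B$ hits $b$. Optional stopping at $\tau\wedge T$ and \eqref{eq:refl} give
\[
\Phi_T(a)\le e^b+\PP(\tau>T)\le\frac1{\sqrt T}+\frac{\log t}{\gamma}\sqrt{\frac2{\pi T}}.\qedhere
\]
\end{proof}

By Markov's inequality, $\PP(\sqrt T\,m_T(I)>t)\le(1+c_d\log t)/t$ for $t>1$. Since $J$ is a union of $2^d$ translates of $I$, it follows that
\begin{equation}\label{eq:half}
\EE\big[m_T(J)^{1/2}\big]\le C\,T^{-1/4},\qquad T>0.
\end{equation}

\begin{lem}\label{lem:lower}
For all $t,q>0$, we have $\EE[U\wedge t]\ge q\big(\sqrt{2/\pi}-C\sqrt{e^{\gamma q}/t}\,\big)$.
\end{lem}

\begin{proof}
Let $T\ge2$ be an integer and $\lambda=\sqrt T/t$. Cover $J$ by the sets
\[
S_k=\{e^{-k-1}\le|y|_\infty\le e^{-k}\}\quad(0\le k\le T-2),\qquad S_{T-1}=e^{-(T-1)}J.
\]
By \eqref{eq:K}, $K_T\le k+C$ on $S_k$. The Cameron--Martin formula, stationarity and the inclusion $I-x\subset J$ for $x\in I$ give
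\begin{align}
\EE\big[m_T(I)e^{-\lambda m_T(I)}\big]
&=\int_I\EE\exp\Big(-\lambda\int_Ie^{2dK_T(y-x)}m_T(dy)\Big)dx\notag\\
&\ge\EE\exp\Big(-C\lambda\sum_{k=0}^{T-1}e^{2dk}m_T(S_k)\Big).\label{eq:root}
\end{align}

We now decouple the sets $S_k$. Let $Y^{(k)}$ be independent copies of $Y$, with associated measures $m^{(k)}_T$. On the disjoint union of the $S_k$, define
\[
Z(y)=B_k+Y^{(k)}_{T-k}(e^ky),\qquad y\in S_k.
\]
By \eqref{eq:K}, the fields $Z$ and $Y_T$ have the same covariance within each $S_k$. For $y\in S_j$ and $y'\in S_k$ with $j<k$,
\[
\EE[Z(y)Z(y')]=j\le j+K_{T-j}(e^j(y-y'))=K_T(y-y').
\]
By Lemma \ref{lem:kahane} with $F(u)=-e^{-u}$, replacing $Y_T$ by $Z$ can only decrease the right-hand side of \eqref{eq:root}. This replacement turns $e^{2dk}m_T(S_k)$ into $e^{\gamma B_k}m^{(k)}_{T-k}(e^kS_k)$, and $e^kS_k\subset J$. Since $u\wedge t\ge ue^{-u/t}$, we obtain
\[
\EE\big[(\sqrt T\,m_T(I))\wedge t\big]\ge\sqrt T\;\EE\exp\Big(-\sum_{k=0}^{T-1}\xi_k\Big),\qquad
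\xi_k=C\lambda\,e^{\gamma B_k}m^{(k)}_{T-k}(J).
\]
Restrict the last expectation to the event $\mathcal E=\{\max_{[0,T]}B<q\}$. Use $e^{-\sum\xi_k}\ge1-\sum\sqrt{\xi_k}$, and apply \eqref{eq:half} conditionally on $B$. The result is
\begin{equation}\label{eq:barrier}
\EE\big[(\sqrt T\,m_T(I))\wedge t\big]\ge\sqrt T\,\PP(\mathcal E)-C\sqrt{\frac Tt}\;\sum_{k=0}^{T-1}\Big(\frac T{T-k}\Big)^{1/4}\EE\big[e^{\gamma B_k/2}1_{\mathcal E}\big].
\end{equation}

For $k\ge1$, the density of $q-B_k$ on the event $\{\max_{[0,k]}B<q\}$ is
\[
(2\pi k)^{-1/2}e^{-(y-q)^2/(2k)}\big(1-e^{-2qy/k}\big)\le qy\,k^{-3/2},\qquad y>0.
\]
Given $q-B_k=y$, the probability of staying below $q$ until time $T$ is at most $y/\sqrt{T-k}$, by \eqref{eq:refl}. Integrating against $e^{\gamma(q-y)/2}$ gives
\[
\EE\big[e^{\gamma B_k/2}1_{\mathcal E}\big]\le Cq\,e^{\gamma q/2}(k+1)^{-3/2}(T-k)^{-1/2}.
\]
This bound also holds for $k=0$, by \eqref{eq:refl}. The term subtracted in \eqref{eq:barrier} is thus at most
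\[
Cq\sqrt{e^{\gamma q}/t}\;\sum_{k=0}^{T-1}(k+1)^{-3/2}\Big(\frac T{T-k}\Big)^{3/4}.
\]
The sum is bounded uniformly in $T$: the terms with $k\le T/2$ contribute at most $2\sum_{n\ge1}n^{-3/2}$, and the others contribute $O(T^{-1/2})$. Let $T\to\infty$ in \eqref{eq:barrier}, using \eqref{eq:conv} and \eqref{eq:refl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:exact}]
Lemma \ref{lem:upper} and \eqref{eq:conv} give $\phi(a)\le1+c_da$ for $a>0$. Lemma \ref{lem:lower} with $t=e^a$ and $q=\beta a/\gamma$ gives $\liminf_{a\to\infty}\phi(a)/a\ge\beta c_d$ for every $\beta\in(0,1)$. Hence $\phi(a)/a\to c_d$, and Corollary \ref{cor:convex} finishes the proof.
\end{proof}

\subsection{Two local estimates}\label{sec:local}
We first bound the tail of $\mu(g)$ in terms of $\|g\|_1=\int g(x)\,dx$.

\begin{lem}\label{lem:small}
If $g$ is Borel and $0\le g\le1_I$, then $t\,\PP(\mu(g)>t)\le C\|g\|_1^{1/2}$ for all $t>0$.
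\end{lem}

\begin{proof}
Theorem \ref{theo:exact} and a union bound give $t\,\PP(\mu(J)>t)\le C$ for all $t$. For $z\in I$, let $g_z=g(\cdot+z)$. Then $g_z\le1_J$, and $\mu(g_z)$ has the law of $\mu(g)$. So for $M\ge1$,
\[
t\,\PP(\mu(g)>t)\le t\,\PP(\mu(J)>Mt)+\EE\big[\mu(g_z)1_{\{t<\mu(J)\le Mt\}}\big].
\]
Integrate over $z\in I$. Since $\int_I\mu(g_z)\,dz\le\|g\|_1\,\mu(J)$, we get
\[
t\,\PP(\mu(g)>t)\le\frac CM+\|g\|_1\,Mt\,\PP(\mu(J)>t)\le C\Big(\frac1M+M\|g\|_1\Big).
\]
Take $M=\|g\|_1^{-1/2}$, or let $M\to\infty$ if $\|g\|_1=0$.
\end{proof}

From now on $X$ is as in Theorem \ref{theo:main}, and we write
\[
\Tinf(g)=\liminf_{t\to\infty}t\,\PP(\mu_f(g)>t),\qquad\Tsup(g)=\limsup_{t\to\infty}t\,\PP(\mu_f(g)>t).
\]
Both functionals are positively homogeneous in $g$.

\begin{lem}\label{lem:local}
\begin{itemize}
\item[(i)] If $g$ is Borel and $0\le g\le1_D$, then $t\,\PP(\mu_f(g)>t)\le C\|g\|_1^{1/2}$ for all $t>0$.
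\item[(ii)] For every $\eta>0$ there is $r_\eta>0$ such that every cube $Q\subset D$ of side at most $r_\eta$ satisfies
\[
(c_d-\eta)|Q|\le\Tinf(1_Q)\le\Tsup(1_Q)\le(c_d+\eta)|Q|.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $r_0=e^{-L-\|f\|_\infty}$, and let $Q=v+rI$ be a cube that meets $D$, with $r\le r_0$. Put $O=D\cap(v+r(-1,2)^d)$, and let $\ell_-$ and $\ell_+$ be the infimum and supremum of $f$ on $O\times O$. Then $s_\pm=\ell_\pm-L-\log r\ge0$, and the fields
\[
x\mapsto Y((x-v)/r)+B_{s_\pm}
\]
have covariance $-\log|x-y|+\ell_\pm$ on $O$.

Suppose $0\le g\le1_{Q\cap D}$, and set $\tilde g(u)=g(v+ru)$ and $\psi(a)=\EE[\mu(\tilde g)\wedge e^a]$. By a change of variables in \eqref{eq:def}, the integrals of $g$ against the critical GMCs of these two fields are $r^de^{\gamma B_{s_\pm}-ds_\pm}\mu(\tilde g)$. Corollary \ref{cor:kahane} and \eqref{eq:tilt} with $b=-d\log r$ now give
\[
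r^d\,\EE\,\psi(a+\zeta_+)\le\EE[\mu_f(g)\wedge e^a]\le r^d\,\EE\,\psi(a+\zeta_-),\qquad\zeta_\pm=d(L-\ell_\pm)+\gamma B_{s_\pm}.
\]
Fix $h>0$ and let $\Delta(a)=\int_{e^a}^{e^{a+h}}\PP(\mu_f(g)>t)\,dt$. Subtracting the bounds at $a$ from those at $a+h$, we find
\begin{equation}\label{eq:incr}
r^d\,\EE[\psi(a+h+\zeta_+)-\psi(a+\zeta_-)]\le\Delta(a)\le r^d\,\EE[\psi(a+h+\zeta_-)-\psi(a+\zeta_+)].
\end{equation}
On the other hand, since tail probabilities are monotone,
\begin{equation}\label{eq:mono}
(1-e^{-h})\,e^{a+h}\,\PP(\mu_f(g)>e^{a+h})\le\Delta(a)\le(e^h-1)\,e^a\,\PP(\mu_f(g)>e^a).
\end{equation}

(i) Take $r=r_0$ and $h=1$. By Lemma \ref{lem:small}, $\psi$ is Lipschitz with constant $C\|\tilde g\|_1^{1/2}\le C\|g\|_1^{1/2}$. As $\EE|\zeta_\pm|\le C$, the claim for $g\le1_{Q\cap D}$ follows from \eqref{eq:incr} and \eqref{eq:mono}. For general $g$, cover $D$ by finitely many cubes of side $r_0$ and use a union bound.

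(ii) Take $Q\subset D$ and $g=1_Q$, so that $\psi=\phi$. By Theorem \ref{theo:exact}, $\phi$ is Lipschitz and $\phi(a+x)-\phi(a+y)\to c_d(x-y)$ as $a\to\infty$. Put $\delta=\EE[\zeta_--\zeta_+]=d(\ell_+-\ell_-)$. By dominated convergence, the two bounds in \eqref{eq:incr} tend to $c_d|Q|(h\mp\delta)$. Hence, by \eqref{eq:mono},
\[
c_d|Q|\,\frac{h-\delta}{e^h-1}\le\Tinf(1_Q)\le\Tsup(1_Q)\le c_d|Q|\,\frac{h+\delta}{1-e^{-h}}.
\]
Since $f$ is uniformly continuous, $\delta\to0$ as $r\to0$, uniformly in the position of $Q$. Choose first $h$ and then $r_\eta$ small enough.
\end{proof}

\subsection{Splitting and universality}\label{sec:universal}
\begin{lem}\label{lem:split}
Let $g=\sum_{i=1}^n\alpha_i1_{Q_i}$, where $\alpha_i>0$ and the $Q_i\subset D$ are disjoint closed cubes. Then
\[
\sum_i\alpha_i\,\Tinf(1_{Q_i})\le\Tinf(g)\le\Tsup(g)\le\sum_i\alpha_i\,\Tsup(1_{Q_i}).
\]
\end{lem}

\begin{proof}
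Fix $i\ne j$. Choose $g_i,g_j\in C_c(D)$ with values in $[0,1]$ and disjoint supports, equal to $1$ on $Q_i$ and $Q_j$ respectively. On the product of the supports, $|\EE[X_\epsilon(x)X_\epsilon(y)]|\le\Lambda$ for some constant $\Lambda$ and all small $\epsilon$. Let $X'$ be an independent copy of $X$, with measures $\mu'_{f,\epsilon}$ and $\mu_f'$, and let $N$ be an independent $N(0,2\Lambda)$ variable.

On this product, the covariance of $X_\epsilon(x)+X_\epsilon(y)+N$ dominates that of $X_\epsilon(x)+X'_\epsilon(y)$. Apply Lemma \ref{lem:kahane} with $\rho=\log(1/\epsilon)\,g_i(x)g_j(y)\,dx\,dy$ and the increasing function $F(u)=u^{3/4}\wedge M$. This gives
\[
\EE\,F\big(e^{\gamma N-4d\Lambda}\mu_{f,\epsilon}(g_i)\,\mu_{f,\epsilon}(g_j)\big)\le\EE\,F\big(\mu_{f,\epsilon}(g_i)\,\mu'_{f,\epsilon}(g_j)\big).
\]
Let $\epsilon\to0^+$ and then $M\to\infty$. The right-hand side tends to $\EE[\mu_f(g_i)^{3/4}]\,\EE[\mu_f(g_j)^{3/4}]$, which is finite by Lemma \ref{lem:local}(i). Since $N$ is independent of $\mu_f$, we conclude that $\EE[(\mu_f(Q_i)\mu_f(Q_j))^{3/4}]<\infty$.

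Writing $V_i=\alpha_i\mu_f(Q_i)$, we deduce that $\PP(V_i\wedge V_j>t)=O(t^{-3/2})$. For $0<\eta<1/n$,
\begin{align*}
\PP(\mu_f(g)>t)&\ge\sum_i\PP(V_i>t)-\sum_{i<j}\PP(V_i\wedge V_j>t),\\
\PP(\mu_f(g)>t)&\le\sum_i\PP(V_i>(1-n\eta)t)+\sum_{i<j}\PP(V_i\wedge V_j>\eta t).
\end{align*}
Multiply by $t$, let $t\to\infty$, and then let $\eta\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By homogeneity we may assume $0\le g\le1$. Fix $\eta\in(0,1)$. Approximate $g$ in $L^1$ by a step function on a fine grid, and shrink each cube slightly. This produces $g_*=\sum_i\alpha_i1_{Q_i}$ with $\|g-g_*\|_1\le\eta^4$, where $0<\alpha_i\le1$ and the $Q_i\subset D$ are finitely many disjoint closed cubes of side at most $r_\eta$.

By Lemmas \ref{lem:local}(ii) and \ref{lem:split}, both $\Tinf(g_*)$ and $\Tsup(g_*)$ lie within $\eta|D|$ of $c_d\int g_*$. By Lemma \ref{lem:local}(i),
\[
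\PP(\mu_f(g)>t)\le\PP\big(\mu_f(g_*)>(1-\eta)t\big)+\PP\big(\mu_f(|g-g_*|)>\eta t\big)\le\PP\big(\mu_f(g_*)>(1-\eta)t\big)+\frac{C\eta}t.
\]
The same holds with $g$ and $g_*$ exchanged. Therefore
\[
(1-\eta)\big(\Tinf(g_*)-C\eta\big)\le\Tinf(g)\le\Tsup(g)\le\frac{\Tsup(g_*)}{1-\eta}+C\eta .
\]
Letting $\eta\to0^+$ gives $\Tinf(g)=\Tsup(g)=c_d\int_Dg$.
\end{proof}

\appendix
\section{Existence of the reference field and of $\mu_f$}\label{app}
The following construction is from \cite{RV10}. Let $R=10\sqrt d$. The function
\[
\log_+\frac R{|u|}=\frac{(R-|u|)_+}R+\int_0^R\frac{(r-|u|)_+}{r^2}\,dr,\qquad u\in\RR,
\]
is positive semi-definite, because each triangle function $(r-|u|)_+$ is. Put $u=\langle\omega,z\rangle$ and average over $\omega$ with respect to the uniform probability measure on the unit sphere. This gives a non-negative, positive semi-definite kernel on $\RR^d$. For $|z|\le R$ it equals $L-\log|z|$, where $L=\log R-\int\log|\omega_1|\,d\omega>0$. This is the covariance of $Y$.

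Now assume \eqref{eq:dec}, and let $G_\pm$ be continuous Gaussian fields with covariances $f_\pm$, independent of $X$ and $Y$. Choose $\delta\in(0,1)$ with $\delta\overline D\subset(-5,5)^d$. Comparing covariances shows that, on $D$,
\[
X+G_-+B_{L-\log\delta}\overset d=Y(\delta\,\cdot)+G_+ .
\]
Adding an independent continuous Gaussian field multiplies $\mu_{f,\epsilon}$ by a density that converges locally uniformly to a positive continuous function. It therefore does not affect whether the limit \eqref{eq:def} exists. Since this limit exists for $Y(\delta\,\cdot)$, it exists for $X$.

\begin{thebibliography}{99}
\bibitem{AS14} E. A\"id\'ekon and Z. Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42 (2014), 959--993.
\bibitem{BKNSW15} J. Barral, A. Kupiainen, M. Nikula, E. Saksman and C. Webb. Basic properties of critical lognormal multiplicative chaos. \emph{Ann. Probab.} 43 (2015), 2205--2249.
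\bibitem{BIM21} D. Buraczewski, A. Iksanov and B. Mallein. On the derivative martingale in a branching random walk. \emph{Ann. Probab.} 49 (2021). arXiv:2002.05215.
\bibitem{DRSV14a} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas. Critical Gaussian multiplicative chaos: convergence of the derivative martingale. \emph{Ann. Probab.} 42 (2014), 1769--1808.
\bibitem{DRSV14b} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas. Renormalization of critical Gaussian multiplicative chaos and KPZ relation. \emph{Comm. Math. Phys.} 330 (2014), 283--330.
\bibitem{DL83} R. Durrett and T. M. Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64 (1983), 275--301.
\bibitem{JS17} J. Junnila and E. Saksman. Uniqueness of critical Gaussian chaos. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{JSW19} J. Junnila, E. Saksman and C. Webb. Decompositions of log-correlated fields with applications. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1808.06838.
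\bibitem{Kah85} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9 (1985), 105--150.
\bibitem{KK01} A. R. Kay and B. S. Kay. Monotonicity with volume of entropy and of mean entropy for translationally invariant systems as consequences of strong subadditivity. \emph{J. Phys. A} 34 (2001). arXiv:math-ph/9812008.
\bibitem{Lac24} H. Lacoin. Critical Gaussian multiplicative chaos revisited. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2209.06683.
\bibitem{Pow21} E. Powell. Critical Gaussian multiplicative chaos: a review. \emph{Markov Process. Related Fields} 27 (2021), 557--606.
\bibitem{RV10} R. Rhodes and V. Vargas. Multidimensional multifractal random measures. \emph{Electron. J. Probab.} 15 (2010), 241--258.
\bibitem{RV19} R. Rhodes and V. Vargas. The tail expansion of Gaussian multiplicative chaos and the Liouville reflection coefficient. \emph{Ann. Probab.} 47 (2019), 3082--3107.
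\bibitem{Won19} M. D. Wong. Tail universality of critical Gaussian multiplicative chaos. arXiv:1912.02755 (2019).
\bibitem{Won20} M. D. Wong. Universal tail profile of Gaussian multiplicative chaos. \emph{Probab. Theory Related Fields} 177 (2020), 711--746.
\bibitem{Won26} M. D. Wong. Power variations of critical Gaussian multiplicative chaos and their spectral applications. arXiv:2609.35681 (2026).
\end{thebibliography}

\end{document}
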